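\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Ga{\mathbb{G}_\mathrm{a}}
\newcommand\Gm{\mathbb{G}_\mathrm{m}}
\newcommand\bA{\mathbf{A}}
\newcommand\bD{\mathbf{D}}
\newcommand\bE{\mathbf{E}}
\newcommand\tS{{\widetilde S}}

\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Div{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Del Pezzo compactifications of $\Ga\rtimes\Gm$]{A short classification of
del Pezzo compactifications of $\Ga\rtimes\Gm$}
\author{Claude}
\date{Autonomous unpublished manuscript}


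\begin{abstract}
  Derenthal and Loughran found all del Pezzo surfaces with at most rational
  double points on which a semidirect product $\Ga\rtimes\Gm$ acts with a
  dense orbit, and decided when that orbit can be free. We give a short proof
  of their theorem. It rests on an inequality between the degree and the
  Picard number, and on a single construction that produces all the surfaces
  from Hirzebruch surfaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about actions of semidirect products $\Ga\rtimes\Gm$ on del Pezzo
surfaces. A normal projective variety on which a connected linear algebraic
group $G$ has a dense orbit is an \emph{equivariant compactification of a
homogeneous space for $G$}, and the action is called \emph{generically
transitive}. When the dense orbit is free, the variety is an \emph{equivariant
compactification of $G$}.

Such structures matter for Manin's conjecture, because they allow rational
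points to be counted by harmonic analysis; see \cite{TT12} for
$\Ga\rtimes\Gm$. With this application in mind, Derenthal and Loughran
classified the del Pezzo compactifications of $\Ga^2$ in \cite{DL10} and those
of $\Ga\rtimes\Gm$ in \cite{DL15}. We give a simpler proof of the second
result.

\begin{theorem}[Derenthal--Loughran]\label{thm:dp}
  Let $S$ be a del Pezzo surface with at most rational double points, and
  consider the following two lists of types.
  \begin{itemize}
  \item[(I)] Degree $\ge 7$: every type.\\
    Degree $6$: $\bA_1$ (three or four lines), $2\bA_1$, $\bA_2$,
    $\bA_2+\bA_1$.\\
    Degree $5$: $\bA_2$, $\bA_2+\bA_1$, $\bA_3$.\\
    Degree $4$: $\bA_3+\bA_1$, $\bA_3+2\bA_1$, $\bD_4$.
  \item[(II)] Degree $5$: $\bA_4$.\\
    Degree $4$: $\bA_4$, $\bD_5$.\\
    Degree $3$: $\bA_5+\bA_1$, $\bE_6$.
  \end{itemize}
  Then $S$ is an equivariant compactification of a homogeneous space for some
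  $\Ga\rtimes\Gm$ exactly when its type is in \textup{(I)} or \textup{(II)}.
  It is an equivariant compactification of some $\Ga\rtimes\Gm$ exactly when
  its type is in \textup{(I)}.
\end{theorem}

The proof in \cite{DL15} first classifies the generically transitive actions on
$\PP^2$. From this it deduces a bound on the number of negative curves, and it
extracts the surviving candidates from the list of types in all degrees. These
are settled by computing with the equations of eight surfaces, and by quoting
the isomorphism classes \cite{BW79} and the automorphism groups \cite{Sak10} of
singular cubic surfaces.

Our main observation is that a generically transitive action forces
\begin{equation}\label{eq:main}
  \#\{\text{lines on }S\}\ \le\ \rho(S)+1\ <\ \deg S,
\end{equation}
where $\rho(S)$ is the Picard number. The first inequality is the bound from
\cite[Section~4]{DL15}. The second one, obtained by comparing weights of $\Gm$,
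removes all false candidates at once, including everything in degrees $1$ and
$2$: the types satisfying \eqref{eq:main} are precisely those in (I) and (II).
Conversely, we show that every surface of such a type and of degree at most $7$
comes from a Hirzebruch surface by blowing up in at most two fibres, and one
formula gives an action on all of them. Beyond general theory, we quote only
the classical list of types of degree at least $3$
(Proposition~\ref{prop:types}). We need no classification of actions on
$\PP^2$, no projective equations, and no prior knowledge of isomorphism classes
or automorphism groups of singular del Pezzo surfaces.

There are later and more general classifications. Cheltsov and Prokhorov
\cite{CP21} and, independently, Martin and Stadlmayr \cite{MS20} computed the
connected automorphism groups of all the surfaces considered here, by much
longer case analyses. Almost homogeneous $\Gm$-surfaces are studied through
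their Cox rings in \cite{AHHL14} and \cite{HH20}. Several of our tools are also
known. Lemma~\ref{lem:weights} belongs to the classical theory of
$\Gm$-surfaces \cite{OW77}. Lemma~\ref{lem:boundary} adapts arguments of
Hassett and Tschinkel \cite[Section~2]{HT99}; see also \cite[Section~1]{TT12}.
Equivariant blow-ups of Hirzebruch surfaces are used for $\Ga^2$ in \cite{HT99}
and \cite{DL10}, and lifting automorphisms through towers of blow-ups is the
method of \cite{MS20}.

Section~\ref{sec:groups} contains two lemmas on group actions. In
Section~\ref{sec:models} we construct the surfaces together with their actions.
In Section~\ref{sec:dp} we prove \eqref{eq:main} and then
Theorem~\ref{thm:dp}. The ground field $K$ is algebraically closed of
characteristic zero.

\section{Generalities on group actions}\label{sec:groups}

In this section $X$ is a smooth projective rational surface. A \emph{negative
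curve} is an irreducible curve $C$ with $(C,C)<0$, and a \emph{$(-k)$-curve} is
a smooth rational curve with $(C,C)=-k$. A connected group acting on $X$
preserves each negative curve, since $(gC,C)=(C,C)<0$.

\subsection{Actions of $\Gm$}

Let $\Gm$ act on $X$. A function $f$ has \emph{weight} $a$ if
$f(t\cdot p)=t^af(p)$, and likewise for forms. For a fixed point $p$, let
$w(p)$ be the weight of the fibre of the canonical bundle at $p$. If $p$ lies
on a smooth invariant curve $C$, let $\nu_C(p)$ be the weight of the conormal
line of $C$ at $p$.

\begin{lemma}\label{lem:weights}
  Let $p\ne q$ be fixed points on a $(-k)$-curve $C$. If $k=2$, then
  $w(p)=w(q)$. If $k=1$, then $w(p)=\nu_C(q)$.
\end{lemma}

\begin{proof}
  Let $z$ be a coordinate on $C$ with a zero at $q$ and a pole at $p$, and let
  $a$ be its weight. The conormal bundle has degree $k$, so it has a section
  $s$ with divisor $kp$. This section is unique up to a scalar and non-zero at
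  $q$, so it has weight $\nu_C(q)$. As $z^ks$ generates the conormal bundle at
  $p$, we get $\nu_C(p)=\nu_C(q)+ka$. Hence $w(q)=\nu_C(q)+a$ and
  $w(p)=\nu_C(p)-a=\nu_C(q)+(k-1)a$.
\end{proof}

\subsection{Actions of $\Ga\rtimes\Gm$}

The semidirect products $\Ga\rtimes\Gm$ are the groups $G_d$, for $d\in\ZZ$,
with multiplication $(b,t)(b',t')=(b+t^db',tt')$. We write $U=\{(b,1)\}$ and
$T=\{(0,t)\}$. Weights always refer to $T$.

\begin{lemma}\label{lem:boundary}
  Suppose that $G_d$ acts on $X$ with a dense orbit $O$.
  \begin{enumerate}
  \item There is an effective anticanonical divisor $D$ with support
    $X\setminus O$ such that $U$ acts non-trivially on every component of
    multiplicity one.
  \item There is an invertible regular function $f$ on $O$ of non-zero weight.
  \item The divisor $D$ has exactly $\rk\Pic X+1$ components, and every
    negative curve is one of them.
  \end{enumerate}
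\end{lemma}

\begin{proof}
  Let $\xi$ and $\eta$ be the vector fields generating the actions of $U$ and
  $T$. The anticanonical section $\xi\wedge\eta$ is non-zero exactly at the
  points with a two-dimensional orbit, that is, on $O$. Let $D$ be its divisor.
  Suppose that $U$ fixes a component $C$ pointwise, and take local coordinates
  $x,y$ at a general point of $C$ with $C=\{x=0\}$. Then $x$ divides $\xi y$,
  and it divides $\eta x$ as $C$ is invariant. Having no non-trivial
  characters, $U$ acts trivially on the conormal lines of $C$, so $x^2$ divides
  $\xi x$. Thus $x^2$ divides $\xi x\cdot\eta y-\xi y\cdot\eta x$, which
  proves~(1).

  We have $O\cong G_d/H$ with $H$ finite. The character $f=t^{|H|}$ is trivial
  on $H$, so it descends to $O$. This proves (2).

  The ring $K[G_d]=K[b,t^{\pm1}]$ is factorial, and its units are the constant
  multiples of the powers of $t$. Hence $K[O]^*/K^*$ has rank one, and taking
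  norms along $G_d\to O$ shows that $\Pic O$ is torsion. If $D$ has $N$
  components, the exact sequence
  \[
    0\to K[O]^*/K^*\to\ZZ^N\to\Pic X\to\Pic O\to 0
  \]
  gives $N=\rk\Pic X+1$. Negative curves are invariant, so they miss $O$.
\end{proof}

\section{Actions on blow-ups of Hirzebruch surfaces}\label{sec:models}

Let $\Sigma$ be a section of self-intersection $-n$ on the Hirzebruch surface
$\FF_n$. Its complement is the union of two affine planes, with coordinates
$(x,y)$ and $(x',y')=(1/x,\,y/x^n)$. The maps
$(x,y)\mapsto(\lambda x,\,\mu y+g(x))$, where $\lambda\mu\neq0$ and $g$ is a
polynomial of degree at most $n$, are automorphisms of $\FF_n$.

To \emph{blow up $m$ times along} a smooth formal branch means to blow up its
origin, then the origin of its strict transform, and so on. Two smooth branches
give the same $m$ centres when their intersection multiplicity is at least $m$.
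At points of the fibre $\{x=0\}$ we use \emph{transversal} branches
$y=\phi(x)$ and \emph{tangent} branches $(x,y)=(s^2,\phi(s))$ with
$\phi'(0)\ne0$. For $r\ge1$ we have the following rule.
\begin{itemize}
\item[$(*)$] Adding a multiple of $x^r$ to the power series $\phi$ does not
  change the first $r$ centres of a transversal branch, or the first $2r+1$
  centres of a tangent branch.
\end{itemize}
The first case is clear. In the second, the branch has the equation
$x=\psi(y)^2$, where $\psi$ is the inverse series of $\phi$, and
$s^2-\psi\bigl(\phi(s)+O(s^{2r})\bigr)^2=O(s^{2r+1})$.

\begin{definition}\label{def:model}
  Let $(n,k)$ be one of $(2,0)$, $(2,1)$, $(2,2)$, $(1,0)$. Put $h=2$ in the
  first case and $h=1$ in the others. A \emph{model} is a surface obtained from
  $\FF_n$ by blowing up $k$ times along the fibre $\{x'=0\}$ at
  $(x',y')=(0,0)$, and by blowing up over $x=0$ in one of the following
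  patterns.
  \begin{itemize}
  \item $P_m$, for $1\le m\le 2h+1$: blow up $m$ times along $y^2=x$.
  \item $Q_{i,j}$, for $1\le i\le h$ and $0\le j\le i$: blow up $i$ times along
    $y=0$ and $j$ times along $y=1$.
  \end{itemize}
\end{definition}

Let $F$ and $F'$ be the strict transforms of $\{x=0\}$ and $\{x'=0\}$. They are
the components of the two fibres that meet the $(-n)$-curve $\Sigma$. The fibre
over $x=0$ consists of $(-1)$-curves and $(-2)$-curves, arranged as follows,
where $E_1,\dots,E_m$ denote the successive exceptional curves of $P_m$.
\begin{itemize}
\item For $P_1$, it consists of the two $(-1)$-curves $F$ and $E_1$.
\item For $P_m$ with $m\ge2$, it is the chain $F,E_2,\dots,E_m$ with $E_1$
  attached to $E_2$. Its only $(-1)$-curve is $E_m$.
\item For $Q_{i,j}$, it is a chain with $i$ curves on one side of $F$ and $j$
  on the other. Its $(-1)$-curves are the two ends.
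\end{itemize}
If $k>0$, the fibre over $x'=0$ has the same shape as for $P_k$, with $F'$ in
place of $F$.

\begin{lemma}\label{lem:action}
  Every model $X$ carries a generically transitive action of some $G_d$. Its
  dense orbit is free unless the pattern is $P_m$ with $m\ge3$. Moreover,
  $-K_X$ is nef and big, and the negative curves on $X$ are $\Sigma$ and the
  components of the reducible fibres.
\end{lemma}

\begin{proof}
  Put $(\alpha,\beta)=(2,1)$ for $P_m$ with $m\ge3$, and $(\alpha,\beta)=(1,0)$
  otherwise. The formulas
  \begin{equation}\label{eq:action}
    (b,1)\cdot(x,y)=(x,\,y+bx^h),\qquad
    (0,t)\cdot(x,y)=(t^\alpha x,\,t^\beta y)
  \end{equation}
  define an action of $G_{\beta-h\alpha}$ on $\FF_n$. The orbit of $(1,0)$ is
  the subset $\{x\ne0\}$ of the first affine plane, and the stabiliser has
  order $\alpha$.

  The action lifts to $X$ because each successive centre is fixed. Indeed, for
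  $m\le2$ the centres of $P_m$ are those along the fibre $\{x=0\}$, so in all
  cases the centres lie along $T$-invariant branches. The group $U$ fixes the
  centres over $x=0$ by $(*)$ with $r=h$. If $k>0$, then $U$ acts by
  $(x',y')\mapsto(x',y'+bx')$, so it preserves the fibre $\{x'=0\}$ and the
  chosen point on it.

  By Lemma~\ref{lem:boundary}, the union of $\Sigma$ and the two fibres
  contains all negative curves and supports an effective anticanonical divisor.
  Each of its components $C$ is smooth and rational with
  $(-K_X,C)=(C,C)+2\ge0$. So $-K_X$ is nef. It is big because there are at most
  five blow-ups, whence $(K_X,K_X)\ge3$.
\end{proof}

Next we show that a model can be recognised from its negative curves.

\begin{lemma}\label{lem:rigid}
  Let $X$ be a model and $Y$ a smooth projective rational surface of the same
  Picard number. If $Y$ contains smooth rational curves with the same
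  intersection matrix as the negative curves of $X$, then $Y\cong X$.
\end{lemma}

\begin{proof}
  Repeat on $Y$ the sequence of contractions $X\to\FF_n$. This is possible
  because intersection numbers and anticanonical degrees change in the same way
  on both sides. The result has Picard number two and contains a curve of
  self-intersection $-n$, so it is $\FF_n$ and that curve is $\Sigma$. The
  counterparts of $F$ and, if $k>0$, of $F'$ acquire self-intersection zero.
  Hence they become fibres, which we take to be $\{x=0\}$ and $\{x'=0\}$.

  The intersection matrix also records which of the given curves pass through
  each centre of $Y\to\FF_n$. So no centre lies on $\Sigma$, and the $k$
  centres over $x'=0$ lie along that fibre. No centre lies on two exceptional
  curves, so each sequence of infinitely near centres lies along a smooth
  branch. Counting the centres on the strict transforms of $\{x=0\}$, we see
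  that over $x=0$ we may take one tangent branch for $P_m$, and two transversal
  branches with distinct origins for $Q_{i,j}$.

  By an automorphism $y\mapsto\mu y+a_0+a_1x$ and by $(*)$ with $r=2$, we may
  assume that these branches are, for some $c\in K$,
  \[
    (x,y)=(s^2,\,s+cs^3),\qquad\text{respectively}\qquad
    y=0\ \text{ and }\ y=1+cx.
  \]
  If $h=1$, then $(*)$ with $r=1$ allows us to take $c=0$. If $h=2$, then
  $(n,k)=(2,0)$, and we use the automorphism $(x',y')\mapsto(x'+\lambda,y')$ of
  $\FF_2$, that is,
  \[
    (x,y)\mapsto\Bigl(\frac{x}{1+\lambda x},\ \frac{y}{(1+\lambda x)^2}\Bigr).
  \]
  It pulls back the curves $y^2=x$, $y=0$ and $y=1$ to $y^2=x(1+\lambda x)^3$,
  $y=0$ and $y=(1+\lambda x)^2$. These have $c=3\lambda/2$, respectively
  $c=2\lambda$, so again we can arrange that $c=0$.

  Finally, if $k>0$, then $n=2$. The automorphism $y\mapsto y+a_2x^2$ is
  $y'\mapsto y'+a_2$. For suitable $a_2$ it moves the centre on $\{x'=0\}$ to
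  the origin, and by $(*)$ it leaves the centres over $x=0$ unchanged. Now $X$
  and $Y$ have the same centres.
\end{proof}

\section{Actions on del Pezzo surfaces}\label{sec:dp}

\subsection{Background on del Pezzo surfaces}

For the following facts, see \cite[Chapter~8]{Dol12} or
\cite[Section~2.1]{Der14}. Let $S$ be a del Pezzo surface with at most rational
double points and $\tS$ its minimal desingularisation. The surfaces $\tS$ that
arise are the smooth projective surfaces with nef and big anticanonical class.
They are rational, of Picard number $10-\deg S$, where
$\deg S=(K_\tS,K_\tS)$. In degree at least $8$ they are $\PP^2$, $\FF_0$,
$\FF_1$ and $\FF_2$.

Every negative curve on $\tS$ is a $(-1)$-curve or a $(-2)$-curve. The images
of the $(-1)$-curves are the \emph{lines} of $S$. The $(-2)$-curves are the
curves of anticanonical degree zero, and they are the curves contracted by
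$\tS\to S$. There are $\rk\Pic\tS-\rho(S)$ of them.

An action of a connected group on $S$ lifts to $\tS$, which is obtained by
repeatedly blowing up singular points. Conversely, an action on $\tS$ descends
to $S=\Proj\bigoplus_{r\ge0}H^0(\tS,-rK_\tS)$. So we may work with $\tS$
throughout. The group $\Aut\tS=\Aut S$ is linear algebraic, since $-K_S$ is
ample.

Two surfaces have the same \emph{type} if they have the same degree and the
negative curves on their desingularisations have the same intersection matrix.
We use this extract from the classical list of types; see \cite{CT88} for
degree at least $4$ and \cite{BW79} for degree $3$, or the tables in
\cite{Der14}.

\begin{proposition}\label{prop:types}
  There are two types in degree $7$, smooth and $\bA_1$, and each label of
  degree at most $6$ in Theorem~\ref{thm:dp} denotes a single type. The types
  with $\deg S\ge\rho(S)+2$ are those in \textup{(I)} and \textup{(II)} and the
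  following five.
  \[
    \begin{array}{l|ccccc}
      \text{degree} & 6 & 5 & 4 & 4 & 3\\
      \text{singularities} & \text{none} & 2\bA_1 & 4\bA_1 & \bA_2+2\bA_1 & 3\bA_2\\
      \hline
      \rho(S) & 4 & 3 & 2 & 2 & 1\\
      \text{lines} & 6 & 5 & 4 & 4 & 3
    \end{array}
  \]
\end{proposition}

This is a statement about root systems. The inequality holds for all types of
degree at least $6$ and for none of degree at most $2$. In degrees $5$, $4$ and
$3$ it selects the root subsystems of rank at least $2$ in $\bA_4$, of rank at
least $4$ in $\bD_5$, and of rank $6$ in $\bE_6$.

\subsection{Obstructions to actions}

We first establish \eqref{eq:main}.

\begin{proposition}\label{prop:bound}
  If some $G_d$ acts generically transitively on $\tS$, then $S$ has at most
  $\rho(S)+1$ lines, and $\deg S\ge\rho(S)+2$.
\end{proposition}

\begin{proof}
  Write $\rho=\rho(S)$, and take $D$ and $f$ from Lemma~\ref{lem:boundary}.
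  Besides the $(-2)$-curves, $D$ has exactly $\rho+1$ components
  $L_0,\dots,L_\rho$, and all $(-1)$-curves are among them. This is the first
  claim. If $m_i$ is the multiplicity of $L_i$ in $D$, then
  \[
    \deg S=(-K_\tS,D)=\sum_{i=0}^{\rho}m_i\,(-K_\tS,L_i)\ge\rho+1 .
  \]

  Suppose that equality holds, so that $m_i=(-K_\tS,L_i)=1$ for all $i$. The
  Hodge index theorem gives $(L_i,L_i)\le1/(\rho+1)<1$, and adjunction gives
  $(L_i,L_i)=2p_a(L_i)-1$. So $L_i$ is a $(-1)$-curve. As $m_i=1$, the group
  $U$ acts non-trivially on $L_i$, and thus fixes exactly one point
  $p_i\in L_i$. The torus $T$ normalises $U$, so it fixes $p_i$. It also fixes
  some other point $q_i\in L_i$.

  Distinct components of $D$ meet in points fixed by $G_d$. Hence $L_i$ meets
  the other components only in $p_i$. The support of $D$ is connected, as $D$
  is nef and big. Therefore any two of the points $p_i$ coincide or are joined
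  by a chain of $(-2)$-curves. By Lemma~\ref{lem:weights}, the number
  \[
    w=w(p_i)=\nu_{L_i}(q_i)
  \]
  does not depend on $i$.

  Let $e\ne0$ be the weight of $f$, and $a_i$ the order of $f$ along $L_i$. No
  other component of $D$ passes through $q_i$, so $f$ generates the $a_i$-th
  power of the conormal line of $L_i$ at $q_i$. Thus $e=a_iw$, and the $a_i$
  are all equal and non-zero. This contradicts
  $\sum_i a_i=(-K_\tS,\Div f)=0$.
\end{proof}

The second obstruction separates (II) from (I).

\begin{lemma}\label{lem:not_free}
  A model $X$ with $n=2$ and pattern $P_m$, $m\ge3$, is not an equivariant
  compactification of any $G_d$.
\end{lemma}

\begin{proof}
  The negative curve $E_2$ meets the negative curves $F$, $E_1$ and $E_3$ in
  three distinct points, so any torus in $\Aut X$ fixes $E_2$ pointwise. Such a
  torus acts faithfully on the tangent space at a fixed point, hence on a
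  normal line to $E_2$, and so it has dimension at most one. Therefore the
  torus from \eqref{eq:action},
  \[
    (x,y)\mapsto(t^2x,\,ty),\qquad (x',y')\mapsto(t^{-2}x',\,t^{-3}y'),
  \]
  is a maximal torus of $\Aut X$.

  Suppose that some $G_d$ acts on $X$ with a free dense orbit $O$. Maximal tori
  are conjugate, so we may assume that the image of $T$ is the torus above. The
  element $t=-1$ fixes the strict transform of $\{y=0\}$ pointwise, and a
  primitive cube root of unity fixes $F'$ pointwise. So both curves miss $O$.
  So do $\Sigma$, $F$ and the $\rk\Pic X-2$ exceptional curves of $X\to\FF_2$,
  which are all negative. This gives $\rk\Pic X+2$ curves outside $O$, contrary
  to Lemma~\ref{lem:boundary}.
\end{proof}

\begin{table}[ht]
  \[
    \renewcommand{\arraystretch}{1.15}
    \begin{array}{c|llll}
      (n,k) & (2,0) & (2,1) & (2,2) & (1,0)\\
      \hline
      P_1 & 7,\ \bA_1 & 6,\ \bA_1\text{ (4 lines)} & & 7,\ \text{smooth}\\
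      P_2 & 6,\ \bA_2+\bA_1 & 5,\ \bA_2+\bA_1 & 4,\ \bA_3+2\bA_1 & \\
      Q_{1,1} & 6,\ \bA_2 & 5,\ \bA_2 & 4,\ \bA_3+\bA_1 & 6,\ \bA_1\text{ (3 lines)}\\
      Q_{2,0} & 6,\ 2\bA_1 & & & \\
      Q_{2,1} & 5,\ \bA_3 & & & \\
      Q_{2,2} & 4,\ \bD_4 & & & \\
      \hline
      P_3 & 5,\ \bA_4 & 4,\ \bA_4 & 3,\ \bA_5+\bA_1 & \\
      P_4 & 4,\ \bD_5 & & & \\
      P_5 & 3,\ \bE_6 & & &
    \end{array}
  \]
  \caption{Degrees and singularities of models. The upper part covers (I) in
    degree at most $7$, and the lower part covers (II).}
  \label{tab:models}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
  Suppose that some $G_d$ acts generically transitively on $S$, and hence on
  $\tS$. The five extra types in Proposition~\ref{prop:types} have $\rho(S)+2$
  lines. So by Proposition~\ref{prop:bound}, the type of $S$ is in (I) or (II).

  Conversely, let the type of $S$ be in (I) or (II). If $\deg S\ge8$, then
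  $\tS$ is $\PP^2$ or a Hirzebruch surface, and the action
  $(x,y)\mapsto(tx,\,y+b)$ makes it an equivariant compactification of $G_0$.

  Now let $\deg S\le7$. By Lemma~\ref{lem:action}, each model is the minimal
  desingularisation of a del Pezzo surface. Its degree is $8$ minus the number
  of blow-ups, and its negative curves are the ones described after
  Definition~\ref{def:model}. Reading off the types gives
  Table~\ref{tab:models}, in which the type of $S$ appears. By
  Lemma~\ref{lem:rigid}, $\tS$ is isomorphic to the corresponding model, so
  Lemma~\ref{lem:action} provides a generically transitive action. For the
  types in (I), its dense orbit is free. For the types in (II),
  Lemma~\ref{lem:not_free} shows that no action of any $G_d$ has a free dense
  orbit.
\end{proof}

\end{document}
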